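# Desingularization of almost hypercomplex varieties and quaternionic cycles

Claude

*Autonomous unpublished manuscript*

> Verbitsky proved that the normalization of a hypercomplex variety is smooth. We show that desingularization needs neither integrability nor analyticity. Let $X$ be a real analytic set, or the support of a positively oriented integral cycle. Suppose that tensors $I,J$ with modulus of continuity $\mu$ make the generic tangent spaces of $X$ quaternionic. If $\int_0^1 dt/\mu(t)=\infty$, for instance if $I,J$ are Lipschitz, then $X$ is locally a finite union of cleanly intersecting submanifolds. For every modulus with a convergent integral, we give a counterexample.

## 0. Introduction

Theorem 6.1 of [V1] states that a hyperkähler or hypercomplex variety with locally homogeneous singularities has a smooth normalization, independent of the induced complex structure. The homogeneity assumption was removed in [V2]. In [V3], only two induced complex structures are required to be integrable. These proofs rest on integrability and on the commutative algebra of analytic local rings. Bielawski [Bi] studies a different notion of hypercomplex space, which allows quotient singularities.

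We remove integrability altogether, allow integral cycles in place of varieties, and find the exact continuity required of $I$ and $J$.

For cycles, the closest earlier results are these. Positive integral cycles in a complex manifold are holomorphic chains [K]. Two-dimensional cycles in almost complex manifolds were treated in [RT]. Spolaor [Sp] proved that an $m$-dimensional cycle semicalibrated by a $C^{2,\varepsilon}$ form is smooth outside a set of dimension $m-2$. This applies to our cycles when $I,J$ are smooth. We obtain dimension $m-4$, together with the structure at every singular point, under much weaker regularity. We do not use [Sp].

The sections are arranged as follows.

- Section 1 collects the linear algebra.

- In Section 2, we define quaternionic cycles and almost hypercomplex varieties of class $C^\mu$. We embed them locally in almost hypercomplex manifolds.

- In Section 3, we prove unique continuation for multivalued maps whose differential is nearly quaternionic linear. The Osgood condition $\int_0^1dt/\mu=\infty$ enters here.

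- In Section 4, we show that quaternionic Lipschitz graphs are of class $C^{1,\mu}$, and that quaternionic submanifolds intersect cleanly.

- In Section 5, we study the tangent cone. As in [V1], it is a union of quaternionic subspaces. A weighted monotonicity formula then shows that, near every point, the cycle is a multivalued graph with small slopes.

- In Section 6, we prove the desingularization theorem (Theorem 6.2): under the Osgood condition, $X$ is the image of a canonical proper immersion of a manifold. For smooth $I,J$, a single local chart makes all branches of $X$ linear. For a complex variety, the immersion is the normalization.

- In Section 7, we show that the Osgood condition is necessary. In each Hölder class, the theorem fails even for complex algebraic surfaces with a flat hyperkähler structure on the smooth part.

## 1. Quaternionic linear algebra

A **quaternionic structure** on a real vector space is a triple $Q=(I,J,K)$ with $I^2=J^2=-1$ and $IJ=-JI=K$. The letter $L$ always runs over $I,J,K$. A **$Q$-plane** is an invariant subspace, with the complex orientation of $I$. A real symmetric form is **Hermitian** if it is invariant under $I,J,K$.

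Quaternionic vector spaces carry Hermitian metrics $g=\langle\cdot,\cdot\rangle$, and linear maps carry the Hilbert–Schmidt norm. For a real linear map $A:E\to F$ of quaternionic spaces, put
$$\mathcal DA=(LA-AL)_{L=I,J,K}.$$

**Lemma 1.1:**

(i) A symmetric bilinear map $S:E\times E\to F$ with $S(a,Lb)=LS(a,b)$ is zero.

(ii) A symmetric form $S$ on $E$ with $S(La,b)=S(a,Lb)$ is zero.

(iii) Let $H$ be a linear function on $E$ with values in Hermitian forms on $E$. If the three 2-forms $H(L\cdot,\cdot)$ are closed, then $H=0$.

**Proof:** In (i), $S(Ia,Jb)$ equals both $IJS(a,b)$ and $JIS(a,b)$. In (ii), $S(Ka,b)=S(a,JIb)=-S(Ka,b)$. In (iii), the metric $g+H$ is Kähler near $0$ for the constant structures $I,J,K$. Its Christoffel symbols satisfy (i), so $H$ is constant. ∎

Part (i) is the classical reason why quaternionic submanifolds are totally geodesic (see [Gr]).

**Remark 1.2:** For two quaternionic structures $Q,Q'$ on $V$, the operator $G=\frac14(1-I'I-J'J-K'K)$ satisfies $GL=L'G$. As $Q\to Q'$, we have $G=1+O(|Q-Q'|)$. Hence each $Q$-plane is within $O(|Q-Q'|)$ of a $Q'$-plane, as an oriented plane.

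For a Hermitian form $h$ and a subspace $\Pi$ of dimension $m=4k$, put $\beta_h(\Pi)=\frac1m\operatorname{tr}(h|_\Pi)$.

**Lemma 1.3:** There is a linear map $\Phi_h:\operatorname{End}_{\mathbb R}V\to\bigwedge^mV^*$ with the following properties.

(i) On each $m$-dimensional $Q$-plane, $\Phi_h(A)|_\Pi=\beta_h(\Pi)\operatorname{tr}(A_\Pi)\operatorname{vol}_\Pi$. Here $A_\Pi$ is $A|_\Pi$ followed by orthogonal projection to $\Pi$.

(ii) For a compactly supported vector field $\xi$, the form $\Phi_h(D\xi)$ has a compactly supported primitive.

**Proof:** Let $\Omega_h=h(J\cdot,\cdot)+\sqrt{-1}\,h(K\cdot,\cdot)$ and $\Omega=\Omega_g$. These forms have type $(2,0)$ for $I$. Let $A$ act on forms as a derivation, and put
$$\Phi_h(A)=c\operatorname{Re}\big[(A\cdot\Omega^k)\wedge\overline\Omega_h\wedge\overline\Omega^{\,k-1}\big].$$
Then (ii) follows from $D\xi\cdot\Omega^k=d(\iota_\xi\Omega^k)$.

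Diagonalizing $h|_\Pi$ in a quaternionic orthonormal basis gives $\Omega_h\wedge\Omega^{k-1}=\beta_h(\Pi)\Omega^k$ on $\Pi$. Since $\Pi^\perp$ is $\Omega$-orthogonal to $\Pi$, we may replace $A$ by $A_\Pi$. Finally, on $\Pi$,
$$2\operatorname{Re}\big[(A_\Pi\cdot\Omega^k)\wedge\overline\Omega^{\,k}\big]=A_\Pi\cdot(\Omega^k\wedge\overline\Omega^{\,k})=\operatorname{tr}(A_\Pi)\,\Omega^k\wedge\overline\Omega^{\,k}.$$
This proves (i) for a suitable $c=c(k)$. ∎

## 2. Quaternionic cycles and almost hypercomplex varieties

**Definition 2.1:** A **modulus** is a function $\mu:(0,\infty)\to(0,\infty)$ such that $\mu(t)/t$ is non-increasing and $\mu(t)/t^\alpha$ is non-decreasing for some $\alpha\in(0,1)$. We put $\mu(0)=0$. The modulus is **Osgood** if $\int_0^1dt/\mu(t)=\infty$. A tensor $A$ is of class $C^\mu$ if locally $|A(x)-A(x')|\le\Lambda\mu(|x-x'|)$ for some $\Lambda$. A map is of class $C^{1,\mu}$ if its differential is of class $C^\mu$.

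Moduli equal to $t$ or $t\log(1/t)$ near $0$ are Osgood. Those equal to $t^\alpha$ or $t\log^{1+\varepsilon}(1/t)$ are not. Since $\mu(ct)\le c\mu(t)$ for $c\geq1$, these classes do not depend on coordinates.

We say that two endomorphisms $I,J$ of a vector space **act quaternionically** on a subspace $\Pi$ if they preserve $\Pi$ and $(I,J,IJ)$ restricts to a quaternionic structure on it.

By an **integral cycle** we mean a locally integer rectifiable current $T$ with $\partial T=0$ (see [F]). We denote its mass measure by $\|T\|$. Its oriented tangent plane $\Pi_x$ exists for $\|T\|$-almost every $x$.

**Definition 2.2:** An integral cycle $T$ in a smooth manifold $M$ is a **quaternionic cycle of class $C^\mu$** if the following holds near each point. There are $C^\mu$ sections $I,J$ of $\operatorname{End}TM$ which act quaternionically on almost every $\Pi_x$, and the orientation of $\Pi_x$ is that of $I$.

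**Definition 2.3:** A closed real analytic subset $X$ of a real analytic manifold $M$ is an **almost hypercomplex variety of class $C^\mu$** if the following holds near each point. There are $C^\mu$ sections $I,J$ of $\operatorname{End}TM$ which act quaternionically on $T_xX$ for a dense set of smooth points $x\in X$. We do not assume that $X$ is coherent or of pure dimension.

**Remark 2.4:**

(a) The local pairs $I,J$ need not agree on overlaps. Thus quaternionic cycles and subvarieties of almost quaternionic manifolds are included.

(b) The hypercomplex and almost hypercomplex varieties of [V1], [V3] locally satisfy Definition 2.3, with real analytic $I,J$. Indeed, in a local embedding, an endomorphism of $\Omega^1_X$ lifts to a matrix of analytic functions, and we take its transpose. The same applies to an action on $\Omega^1_X$ modulo the forms vanishing on the smooth part.

**Caution:** It matters that we impose conditions only at smooth points. If the quaternions act on the whole module of differentials of $\mathbb R\{x_1,\dots,x_N\}/\mathfrak a$, torsion included, then this ring is already regular.

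To see this, take a minimal embedding, so that $\mathfrak a\subset\mathfrak m^2$. Suppose that $\mathfrak a\neq0$. Let $f\in\mathfrak a$ have the least possible order $d\ge2$, and let $f_d$ be its initial form. The part of degree $d-1$ of any element of $\mathfrak a\,\Omega^1+\mathcal O\,d\mathfrak a$ is closed. Lifts of $I,J,K$ preserve this submodule, so the three forms $L(0)\,df_d$ are closed. By Lemma 1.1 (ii), the Hessian of $f_d$ vanishes, a contradiction.

**Lemma 2.5:** Let $U$ be open in a real vector space $W$, and let $I,J:U\to\operatorname{End}W$. There is a field $Q$ of quaternionic structures on $U\times W^3$, as regular as $I,J$, with the following property. Whenever $I(x),J(x)$ act quaternionically on $\Pi\subset W$, the structure $Q(x,0)$ preserves $\Pi\oplus0$ and induces the given action on it.

**Proof:** The quaternions act on $\operatorname{Hom}_{\mathbb R}(\mathbb H,W)$ by $(b\varphi)(a)=\varphi(ab)$. Identify this space with $W^4$ by evaluating at $1,i,j,k$. Pull the action back by the isomorphism
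$$(w,w_1,w_2,w_3)\longmapsto(w,\;I(x)w+w_1,\;J(x)w+w_2,\;I(x)J(x)w+w_3).$$
On $\Pi\oplus0$, this isomorphism is $w\mapsto(a\mapsto aw)$, which is $\mathbb H$-linear. ∎

In local questions we may therefore work in an open subset of a vector space $V$ with a $C^\mu$ field $Q$ of quaternionic structures.

## 3. Unique continuation

In this section, $E$ and $F$ are quaternionic spaces, $m=\dim_{\mathbb R}E\geq4$, and $C$ denotes constants depending only on $m$.

We use the inequality of Nečas [N], familiar from proofs of Korn's inequality. Let $1<s<\infty$, and let $f,\varphi_a,\psi_{ab}$ be $L^s$ functions on the unit ball with $\partial_af=\varphi_a+\sum_b\partial_b\psi_{ab}$. If $\bar f$ is the mean of $f$, then
$$\|f-\bar f\|_s\le C_s(\|\varphi\|_s+\|\psi\|_s).\tag{3.1}$$
It is essential that all the norms are taken on the same ball.

**Definition 3.1:** A **closed pair** on a ball $B\subset E$ consists of bounded measurable maps $w:B\to F$ and $P:B\to\operatorname{Hom}_{\mathbb R}(E,F)$ such that, as distributions,
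$$d|w|^2=2\langle w,P\cdot\rangle,\qquad d\langle Lw,P\cdot\rangle=2\langle LP\cdot,P\cdot\rangle.$$

For a Lipschitz map $w$, the pair $(w,Dw)$ is closed. Closed pairs coming from multivalued maps appear in Section 6. The function $|w|^2$ is always Lipschitz, and we use the continuous representative of $|w|$.

**Lemma 3.2:** Let $(w,P)$ be a closed pair on the unit ball, with $\sup|w|=1$ and $|\mathcal DP|\le\varepsilon(|P|+1)$. If $\varepsilon\le\varepsilon_0(m)$, there is a polynomial $p(z)=H_0(z,z)+\langle b,z\rangle+c_0$, with $H_0$ Hermitian and non-negative, such that
$$\sup\big||w|^2-p\big|\le C\varepsilon.$$

**Proof:** Put $\rho=|w|^2$, $R=(|P|+1)|\mathcal DP|$ and $s=2m$. We write $O(R)$ for tensors bounded pointwise by $CR$. We write $\partial O(R)$ for constant linear combinations of their first derivatives.

Let $H$ be the average of the form $\langle P\cdot,P\cdot\rangle$ and its pullbacks by $I,J,K$. It is Hermitian and non-negative, $\operatorname{tr}H=|P|^2$, and
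$$\langle LP\cdot,P\cdot\rangle=H(L\cdot,\cdot)+O(R).$$
The left side is closed. By Lemma 1.1 (iii), the first derivatives of $H$ are constant linear combinations of the coefficients of the forms $d(H(L\cdot,\cdot))$. Hence $DH=\partial O(R)$. If $H_0$ is the mean of $H$, then (3.1) gives
$$\|H-H_0\|_s\le C\|R\|_s.\tag{3.2}$$

Next, $d\rho\circ L=-2\langle Lw,P\cdot\rangle+O(R)$. Applying $d$, we find that the Hessian $S$ of $\rho$ satisfies
$$S(La,b)-S(a,Lb)=4H(La,b)+O(R)+\partial O(R).$$
For $S=2H$, the left side equals $4H(La,b)$. Thus Lemma 1.1 (ii) gives $S-2H=O(R)+\partial O(R)$.

Apply (3.1) to the components of $d\rho-2H_0(z,\cdot)$, using (3.2). Then apply the embedding $W^{1,s}\subset C^0$. We obtain a polynomial $p$ of the required form with
$$\sup|\rho-p|\le C\|R\|_s.$$
In particular, $|H_0|\le C\sup|p|\le C(1+\|R\|_s)$. By (3.2), the same bound holds for $\||P|^2\|_s$. Since $R\le2\varepsilon(|P|^2+1)$, we get $\|R\|_s\le C\varepsilon(1+\|R\|_s)$. For small $\varepsilon$, this gives $\|R\|_s\le C\varepsilon$. ∎

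**Theorem 3.3:** Let $\mu$ be an Osgood modulus. There is $\varepsilon=\varepsilon(m,\alpha)>0$ with the following property. Let $(w,P)$ be a closed pair on a ball $B$, with $w\not\equiv0$, and suppose that for some $\Lambda>0$
$$|\mathcal DP|\le\varepsilon|P|+\Lambda\mu(|w|)\quad\text{almost everywhere.}\tag{3.3}$$
Then:

(i) there is no point $z\in B$ at which $|w(z')|=O(|z'-z|^{1+\alpha})$;

(ii) the zero set $Z$ of $|w|$ has Hausdorff measure $\mathcal H^{m-2}(Z)=0$.

**Proof:** Put $\ell(t)=\mu(t)/t$ and $\sigma(z,r)=\sup_{B_r(z)}|w|$. By Definition 2.1, $\ell$ is non-increasing and
$$\ell(\kappa t)\le\kappa^{\alpha-1}\ell(t)\qquad(0<\kappa\le1).\tag{3.4}$$
Call a ball $B_r(z)\subset B$ *good* if $\sigma=\sigma(z,r)>0$ and $\Lambda r\ell(\sigma)\le\varepsilon$. On a good ball, Lemma 3.2 applies to the rescaled pair $\sigma^{-1}(w(z+r\cdot),\,rP(z+r\cdot))$.

*Step 1: every point is the centre of a good ball.* There is $c=c(m)\in(0,1)$ such that
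$$\sup_{B''}|p|\geq4c^2\theta^2\sup_{B_1}|p|$$
for all polynomials of degree at most 2 and all balls $B''\subset B_1$ of radius $\theta$. Fix $\theta\le\frac12$ so small that $\kappa=c\theta$ satisfies $\kappa^{1-\alpha}\geq\theta$. For small $\varepsilon$, Lemma 3.2 gives
$$\sigma(z',\theta r)\geq\kappa\,\sigma(z,r)\quad\text{if $B_r(z)$ is good and }|z'-z|\le r/2.\tag{3.5}$$

Let $z_*\in B$, and choose $z_0$ with $t_0=|w(z_0)|>0$. Let $d$ be the distance from the segment $[z_0,z_*]$ to $\partial B$. Put
$$t_j=\kappa^jt_0,\qquad r_j=\min\Big(d,\frac{\varepsilon}{\Lambda\ell(t_j)}\Big).$$
By (3.4), $r_{j+1}\geq\theta r_j$. Let $z_{j+1}$ be obtained by moving $z_j$ a distance $r_j/2$ towards $z_*$, stopping at $z_*$ if it is reached.

If $\sigma(z_j,r_j)\geq t_j$, then $B_{r_j}(z_j)$ is good, and (3.5) gives $\sigma(z_{j+1},r_{j+1})\geq t_{j+1}$. So all these balls are good. Finally,
$$\int_{t_{j+1}}^{t_j}\frac{dt}{\mu(t)}\le\frac{\log(1/\kappa)}{\ell(t_j)}.$$
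The Osgood condition gives $\sum r_j=\infty$, and hence $z_j=z_*$ for large $j$.

*Step 2: good balls centred on $Z$.* Let $B_r(z)$ be good, with $z\in Z$. The polynomial $p$ of the rescaled pair satisfies $|p(0)|\le C\varepsilon$, $p\geq-C\varepsilon$ and $|H_0|\le C$. Evaluating it at $-\sqrt\varepsilon\,b/|b|$, we get $|b|\le C\sqrt\varepsilon$. So the rescaled $|w|^2$ is within $C\sqrt\varepsilon$ of the quadratic form $H_0$.

The largest eigenvalue of $H_0$ is at least $1-C\sqrt\varepsilon$, and its eigenspace is quaternionic. For small $\varepsilon$, this has two consequences:

(a) $\sigma(z,r/2)\geq2^{-1-\alpha/2}\sigma(z,r)$;

(b) $Z\cap B_r(z)$ lies within $C\varepsilon^{1/4}r$ of an affine subspace of dimension $m-4$.

Since $(1+\alpha/2)(1-\alpha)\le1$, (a) and (3.4) show that $B_{r/2}(z)$ is good too. Thus (a) and (b) hold at all radii $2^{-j}r$. Iterating (a) proves (i).

*Step 3: the size of $Z$.* After doubling its constant, (b) holds for each $z\in Z$ and all sufficiently small $r$. Let $Z_j$ be the set of $z\in Z$ for which it holds for all $r\le1/j$, and let $\eta=C\varepsilon^{1/4}$ be the constant in (b).

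For $z\in Z_j$ and $r\le1/j$, the set $Z_j\cap B_r(z)$ is covered by $C\eta^{4-m}$ balls of radius $4\eta r$ centred on $Z_j$. This refinement multiplies the sum of the $(m-2)$-th powers of the radii by at most $C\eta^2$. For small $\varepsilon$, this factor is below $\frac12$. Iteration gives $\mathcal H^{m-2}(Z_j)=0$, which proves (ii). ∎

## 4. Quaternionic submanifolds

Let $V=E\oplus N$ be a sum of quaternionic spaces, with points $x=(z,y)$. Let $B\subset E$ and $B'\subset N$ be balls. Suppose that the field $Q$ is of class $C^\mu$ near $\overline B\times\overline{B'}$, and differs there from the constant structure of $V$ by at most $\delta\le1$. From now on, $\Lambda$ denotes constants whose size does not matter.

Write $L(x)$ in block form $\begin{pmatrix}a&b\\c&d\end{pmatrix}$. The graph of $A:E\to N$ is $L(x)$-invariant exactly when $c+dA=A(a+bA)$, that is,
$$LA-AL=A(a-L)+AbA-c-(d-L)A.\tag{4.1}$$
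Suppose that $|A|,|A'|\le\delta$, and that the graphs of $A$ and $A'$ are invariant under $Q(x)$ and $Q(x')$ respectively. Subtracting the two equations, we obtain
$$|\mathcal D(A-A')|\le C_0\delta|A-A'|+\Lambda\mu(|x-x'|),\tag{4.2}$$
where $C_0$ depends only on the dimensions. We take $\delta$ small in terms of the dimensions and $\alpha$. In particular, $2C_0\delta$ is at most the $\varepsilon$ of Theorem 3.3.

**Definition 4.1:** A **sheet** is a Lipschitz map $u:B\to B'$ with $|Du|\le\delta$, whose graph has $Q$-invariant tangent planes almost everywhere.

**Lemma 4.2:** Sheets are of class $C^{1,\mu}$, and are smooth if $Q$ is smooth. If $\mu$ is Osgood, two distinct sheets agree only on a nowhere dense set.

**Proof:** On a ball of radius $r$ in $B$, let $\operatorname{osc}f$ be the root mean square of $|f(z)-f(z')|$. By Lemma 1.1 (i), the second derivatives of $u$ are constant linear combinations of the first derivatives of $\mathcal DDu$. Hence (3.1) and (4.2) give
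$$\operatorname{osc}Du\le C\operatorname{osc}\mathcal DDu\le CC_0\delta\operatorname{osc}Du+\Lambda\mu(r).$$
So $\operatorname{osc}Du\le\Lambda\mu(r)$ on every such ball. Since $\sum_j\mu(2^{-j}r)\le\Lambda\mu(r)$, comparing the means of $Du$ on dyadic balls shows that $Du\in C^\mu$.

If $Q$ is smooth, take $\mu(t)=t$, so that $u\in C^{1,1}$. Differentiate (4.1), with $A=Du$, almost everywhere. By Lemma 1.1 (i) and the smallness of $\delta$, the result can be solved as $D^2u=\Gamma(z,u,Du)$, with $\Gamma$ smooth. Hence $u$ is smooth.

Finally, the difference $w$ of two sheets satisfies (3.3) with $P=Dw$, by (4.2). Apply Theorem 3.3 (ii). ∎

By a **$Q$-submanifold** we mean a $C^{1,\mu}$ submanifold all of whose tangent spaces are $Q$-invariant.

**Proposition 4.3:** Let $\mu$ be Osgood, and let $Y_1,Y_2$ be $Q$-submanifolds of any dimensions. Near each of its points $x$, the set $Y_1\cap Y_2$ is a $Q$-submanifold with tangent space $T_xY_1\cap T_xY_2$. In particular, if $T_xY_1\subset T_xY_2$, then $Y_1\subset Y_2$ near $x$.

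**Proof:** Take the point to be $0$, and give $V$ the constant structure $Q(0)$. Write $Y_2$ as the graph of a map $u$ from $E=T_0Y_2$ to $N=E^\perp$, and put $f(z,y)=y-u(z)$.

For $x=(z,y)$, let $x'=(z,u(z))$, so that $|x-x'|=|f(x)|$. The differential $Df_x$ is the projection to $N$ along the $Q(x')$-plane $T_{x'}Y_2$. Therefore $Df_x(L(x')v)=Df_x(L(x')Df_xv)$. As $x\to0$, this gives
$$|Df_x(L(x)v)-L\,Df_xv|\le o(1)|Df_xv|+\Lambda\mu(|f(x)|)|v|.\tag{4.3}$$

Put $E'=T_0Y_1\cap E$ and $N'=Df_0(T_0Y_1)$. Let $a$ be the orthogonal projection of $x$ to $E'$, and $b$ that of $f(x)$ to $N'$. Then $(a,b)$ is a $C^{1,\mu}$ chart of $Y_1$, with $\mathbb H$-linear differential at $0$. In this chart $f=(b,\varphi(a,b))$, where $\varphi$ takes values in the orthogonal complement of $N'$ in $N$, and $D\varphi(0)=0$. Put $w(a)=\varphi(a,0)$. It suffices to prove that $w=0$ near $0$, and we may assume $E'\ne0$.

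At the point $x$ with coordinates $(a,0)$, take a unit vector $v\in E'$. Write $L(x)(v,0)=(v',b')$, so that $v'=Lv+o(1)$. Then (4.3) reads
$$\big|\big(b',\;Dw\,v'+\partial_b\varphi\,b'-L\,Dw\,v\big)\big|\le o(1)|Dw|+\Lambda\mu(|w|).$$
The first component bounds $b'$. The second then gives $|\mathcal DDw|\le o(1)|Dw|+\Lambda\mu(|w|)$. Since $w=O(|a|^{1+\alpha})$, Theorem 3.3 (i) shows that $w=0$ near $0$. ∎

## 5. Tangent cone of a quaternionic cycle

Let $T$ be an integral cycle of dimension $m\geq4$ near $0\in V$, with $0\in\operatorname{spt}T$. Assume that almost every $\Pi_x$ is a $Q(x)$-plane. In this section we use only that $Q$ is $\alpha$-Hölder, and constants may depend on $Q$. We give $V$ the constant structure $Q(0)$.

For $a$ near $0$, let $G_a$ be the operator of Remark 1.2 carrying $Q(a)$ to $Q(0)$. Let $T^a$ be the image of $T$ under $x\mapsto G_a(x-a)$. The tangent plane of $T^a$ at almost every $x$ is within $C|x|^\alpha$ of a $Q(0)$-plane.

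Fix a smooth non-increasing function $\phi\geq0$, constant on $[0,\frac12]$ and zero on $[1,\infty)$, with $\int_{\mathbb R^m}\phi(|x|)dx=1$. For a Hermitian form $h$ with $0\le h\le g$, put
$$\Theta_h(a,r)=r^{-m}\int\phi(|x|/r)\,\beta_h\,d\|T^a\|,$$
where $\beta_h$ is evaluated on the tangent planes of $T^a$. This function is continuous in $a$. Since multiplicities are at least 1,
$$\lim_{r\to0}\Theta_h(a,r)\geq\beta_h(G_a\Pi_a)\quad\text{for $\|T\|$-almost every }a.\tag{5.1}$$

**Lemma 5.1:** For $a$ near $0$ and $0<s<r\le r_0$, with $r_0$ independent of $a$,
$$\Theta_h(a,s)\le\Theta_h(a,r)+Cr^\alpha\Theta_g(a,r).$$

**Proof:** By Lemma 1.3 (ii), $T^a(\Phi_h(D\xi))=0$. Compare each tangent plane with a nearby $Q(0)$-plane and use Lemma 1.3 (i). This gives
$$\Big|\int\beta_h\operatorname{div}_\Pi\xi\;d\|T^a\|\Big|\le C\int|x|^\alpha|D\xi|\,d\|T^a\|.$$
Take $\xi=\phi(t)x$, where $t=|x|/r$. Then $\operatorname{div}_\Pi\xi\geq m\phi+t\phi'$ and $|D\xi|\le C(\phi-t\phi')$. Since
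$$r\,\partial_r\Theta_h=-r^{-m}\int(m\phi+t\phi')\beta_h\,d\|T^a\|,$$
we obtain
$$r\,\partial_r\Theta_h\geq-Cr^\alpha\big((m+1)\Theta_g+r\,\partial_r\Theta_g\big).$$
For $h=g$, this shows that $e^{C'r^\alpha}\Theta_g$ is non-decreasing. For general $h$, divide by $r$ and integrate, treating the last term by parts. ∎

The next statement extends Theorem 5.2 of [V1].

**Proposition 5.2:** For some sequence $r_j\to0$, the images $T_j$ of $T$ under $x\mapsto x/r_j$ converge to a finite sum $T_\infty=\sum q_i[E_i]$. Here the $E_i$ are $Q(0)$-planes and the $q_i$ are positive integers. Moreover, $\beta_h\|T_j\|\to\beta_h\|T_\infty\|$ weakly, and every limit of points of $\operatorname{spt}T_j$ lies in $\bigcup E_i$.

**Proof:** Lemma 5.1 bounds the masses of the dilations locally. The Federer–Fleming compactness theorem ([F], 4.2.17) gives a limit $T_\infty$, which is an integral cycle.

The operators $\bigwedge^mL$ fix the orienting $m$-vectors of $T_j$ up to a locally uniform $o(1)$. They therefore fix those of $T_\infty$, so its tangent planes are invariant. The constant form $\Phi_h(\frac1m\operatorname{Id})$ takes the value $\beta_h+o(1)$ on the tangent planes of $T_j$. With $h=g$, this shows that the planes of $T_\infty$ have the orientation of $I$. It then gives the convergence of measures for all $h$.

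By (5.1) and Lemma 5.1, $\Theta_g(a,r)\geq\frac12$ for small $r$ and all $a\in\operatorname{spt}T$ near $0$. Hence limits of points of $\operatorname{spt}T_j$ lie in $\operatorname{spt}T_\infty$.

King's theorem [K] says that an integral cycle with positively oriented complex tangent planes in a complex manifold is a locally finite sum of irreducible complex subvarieties. Apply it to $T_\infty$ in $(V,I(0))$. The second fundamental form of the smooth part of each subvariety vanishes, by Lemma 1.1 (i). So these subvarieties are affine quaternionic subspaces.

Finally, $\Theta_g(0,r)$ has a limit as $r\to0$, so the corresponding function for $T_\infty$ is constant in $r$. A subspace through $0$ contributes 1 to it. Any other subspace contributes zero for small $r$ and a positive amount for large $r$. Thus all the subspaces pass through $0$. ∎

**Theorem 5.3:** For each $\delta>0$, there are an $\mathbb H$-linear identification $V=E\oplus N$, with $\dim_{\mathbb R}E=m$, and balls $B\subset E$, $B'\subset N$ centred at $0$, such that in $B\times B'$:

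(i) $|Q-Q(0)|\le\delta$ and $\operatorname{spt}T\subset B\times\frac12\overline{B'}$;

(ii) almost every $\Pi_x$ is the graph of a map $A:E\to N$ with $|A|\le\delta$, oriented by the projection to $E$.

**Proof:** Let $q=\sum q_i$, and let $\eta>0$ be small in terms of $\delta$, $q$ and $m$. A generic quaternionic subspace $N$ of codimension $m$ is complementary to all the $E_i$. Choose a quaternionic complement $E$ to $N$, and declare it orthogonal to $N$. After rescaling $N$, each $E_i$ is the graph of a map of norm at most $\eta$. We apply the results above with this new metric; the limit $T_\infty$ is unchanged.

Let $h(z,y)=|y|^2$. Then $\beta_h(E_i)\le\eta^2$. By Proposition 5.2, for some large $j$,
$$\Theta_h(a,r_j)+Cr_j^\alpha\Theta_g(a,r_j)<2q\eta^2$$
at $a=0$. By continuity, this holds for all $a$ near $0$. Lemma 5.1 and (5.1) now give $\beta_h(G_a\Pi_a)\le2q\eta^2$ for almost every $a$ near $0$. The plane $G_a\Pi_a$ is a $Q(0)$-plane, and $G_a\to1$ as $a\to0$. This proves (ii) in a neighbourhood of $0$.

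For (i), take both balls of radius $r_{j'}$, with $j'$ large, and use the last assertion of Proposition 5.2. ∎

## 6. Desingularization

In the next proof, the use of traces of functions follows Jerrard and Soner [JS]. The subtraction of the mean of the sheets follows Almgren [Alm].

**Proposition 6.1:** Let $\mu$ be Osgood, and let $\delta$ be as in Section 4. Let $T$ be an integral cycle in $B\times B'$ with $Q$-invariant tangent planes, satisfying (i) and (ii) of Theorem 5.3. The ball $B$ may have any centre. Then $T$ is a finite sum of graphs of sheets.

**Proof:** The projection $\pi$ to $B$ is proper on $\operatorname{spt}T$. By the constancy theorem, $\pi_*T=q[B]$. All tangent planes project with positive Jacobian. So, by the area formula, $T$ has no mass over null sets, and almost every fibre consists of $q$ points $u_1(z),\dots,u_q(z)$, counted with multiplicity. Order them measurably, and let $A_i(z)$ be the slopes of the tangent planes at these points. We argue by induction on $q$, the case $q=0$ being trivial.

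*Step 1: a closed pair.* For a smooth form $\psi$ on $N$, put $\operatorname{Tr}\psi=\sum_iA_i^*\psi(u_i)$. For each test form $\chi$ on $B$ of complementary degree,
$$T(\pi^*\chi\wedge\psi)=\int_B\chi\wedge\operatorname{Tr}\psi.$$
Hence $\partial T=0$ gives $d\operatorname{Tr}\psi=\operatorname{Tr}d\psi$.

In particular, traces of polynomials are Lipschitz. They separate unordered $q$-tuples of points of $N$. Thus the unordered tuple $\{u_i(z)\}$ has a continuous representative, whose graph contains $\operatorname{spt}T$. Also, $\bar u=\frac1q\sum u_i$ is Lipschitz, with $D\bar u=\frac1q\sum A_i$.

Give $F=N^q$ the average of the metrics of its factors, and put
$$w=(u_i-\bar u)_i,\qquad P=(A_i-D\bar u)_i.$$
The operator $\frac1q\operatorname{Tr}-\bar u^*$ commutes with $d$. Applying it to $|y|^2$ and to $\langle Ly,dy\rangle$, we see that $(w,P)$ is a closed pair. Now apply (4.2) to $A_i-A_j$ and average over $j$. This gives
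$$|\mathcal DP|\le2C_0\delta|P|+\Lambda\mu(|w|).$$

If $w\equiv0$, then $T$ is $q$ times the graph of $\bar u$, which is a sheet. Otherwise, Theorem 3.3 shows that the closed set $Z=\{|w|=0\}$ has $\mathcal H^{m-2}(Z)=0$.

*Step 2: separating the sheets.* Every projection of $Z$ along a line or a 2-plane has measure zero. Hence almost every small translate of a compact polyhedron of dimension at most 2 in $B$ misses $Z$. It follows that $B\setminus Z$ is connected and simply connected.

At a point $z\notin Z$, the $u_i(z)$ do not all coincide. By continuity, $T$ splits over a small ball about $z$ into two cycles with smaller $q$. By induction, it is there a sum of $q$ sheets. Distinct sheets take distinct values on a dense open set (Lemma 4.2). Therefore the germs of these sheets, with their multiplicities, are determined by $T$. They form a finite covering space of $B\setminus Z$.

This covering is trivial. So over $B\setminus Z$, the cycle $T$ is the sum of the graphs of $q$ maps of class $C^1$, with slopes at most $\delta$. Segments can be moved off $Z$, so these maps are Lipschitz. They extend to sheets on $B$. The sum of the extended graphs is $T$, since neither current has mass over $Z$. ∎

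**Theorem 6.2:** (Desingularization theorem) Let $\mu$ be an Osgood modulus. Let $X\subset M$ be either the support of a quaternionic cycle $T$ of class $C^\mu$, or an almost hypercomplex variety of class $C^\mu$. Then the following hold.

(i) Near each $x\in X$, the set $X$ is a finite union of $C^{1,\mu}$ submanifolds $Y_i$ through $x$, and $I,J$ act quaternionically on all their tangent spaces. None of the spaces $T_xY_i$ is contained in another. In the case of a cycle, $T=\sum q_i[Y_i]$, with positive integers $q_i$.

(ii) The branches intersect cleanly. That is, any intersection of the $Y_i$ is near $x$ a submanifold, whose tangent space is the intersection of their tangent spaces.

(iii) The set $\widetilde X$ of all pairs $(x,T_xY_i)$ is a $C^{1,\mu}$ manifold, independent of $I,J$. The projection $n:\widetilde X\to M$ is a proper immersion with image $X$. It is injective outside a locally finite union of submanifolds of codimension at least 4.

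(iv) If $I,J$ are smooth (respectively, real analytic), there is a smooth (respectively, real analytic) chart of $M$ at $x$ in which all the $Y_i$ are linear subspaces.

**Proof:** By Lemma 2.5, we may work with an ambient field $Q$.

*Step 1: assertions (i) and (ii) for cycles.* The zero-dimensional case is trivial. Otherwise, Theorem 5.3, Proposition 6.1 and Lemma 4.2 write $T$ near $x$ as a finite sum of $Q$-submanifolds. By Proposition 4.3, those with equal tangent spaces at $x$ coincide near $x$. This gives (i). Repeated use of Proposition 4.3 gives (ii).

*Step 2: assertions (i) and (ii) for varieties.* Take a locally finite semianalytic Whitney stratification of $X$ [Ł]. Call a stratum *maximal* if it is open in $X$. By continuity, the maximal strata are $Q$-submanifolds, so their dimensions are divisible by 4.

Let $X_m$ be the closure of the union of the maximal strata of dimension $m$. Then $X=\bigcup X_m$. Semianalytic sets have locally finite volume. So the maximal $m$-dimensional strata, oriented by $I$, define a locally rectifiable current $T_m$ with support $X_m$.

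We prove that $\partial T_m=0$, by descending induction on $m$. Step 1 and Proposition 4.3 then give (i) and (ii). We may assume $m\geq4$. A flat $(m-1)$-chain with $\mathcal H^{m-1}$-null support vanishes ([F], 4.1.20). It is therefore enough to work near a point $0$ of an $(m-1)$-dimensional stratum $S\subset X_m$.

Any limit at $0$ of tangent planes of $X_m\setminus S$ is a $Q(0)$-plane. By Whitney's condition (a), it contains $T_0S$. So it equals the quaternionic span $E$ of $T_0S$. Write $V=E\oplus N$. By Whitney's condition (b), near $0$ we have
$$|y-y'|\le\delta|z-z'|\qquad\text{for }(z,y)\in X_m,\ (z',y')\in S.\tag{6.1}$$

Take small balls $B,B'$ of equal radius. The image $S'$ of $S$ is a hypersurface, which cuts $B$ into two contractible parts $B^\pm$. By (6.1), the projection $X_m\cap(B\times B')\to B$ is proper, and the preimage of $S'$ is $S$. Off $S$, it is a local diffeomorphism. Hence $X_m\setminus S$ consists there of $q^+$ graphs over $B^+$ and $q^-$ graphs over $B^-$, with $q^++q^-\geq1$. Their slopes are at most $\delta$, and they have the same boundary values on $S'$.

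Suppose that there are two graphs over the same side. Their difference, extended by zero to the other side, is Lipschitz and satisfies (3.3), by (4.2). This contradicts Theorem 3.3 (ii). Thus $q^\pm\le1$.

We now use Sullivan's theorem [Su]: the link of any point of a real analytic set has even Euler characteristic. Put $X'=S\cup\bigcup_{m'>m}X_{m'}$. The sets $X_{m'}$ with $m'<m$ have dimension at most $m-4$, so they miss $S$. Near $0$, therefore, $X$ is the disjoint union of $X'$ and the $q^++q^-$ graphs.

The germ of $X'$ is either $S$ or $\bigcup_{m'>m}X_{m'}$. By induction and Proposition 4.3, it is a finite union of submanifolds, all of whose intersections are submanifolds. Their links are spheres or empty. By inclusion–exclusion, the link of $X'$ has even Euler characteristic.

The closure of each graph is a semianalytic half-ball with $0$ on its boundary. Its link is acyclic, and is attached along the link of $S$, which is a sphere. So each graph changes the Euler characteristic by an odd number, and $q^++q^-$ is even.

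We conclude that $q^+=q^-=1$. Near $0$, the current $T_m$ is thus a Lipschitz graph over $B$, oriented by the projection. It has no boundary there.

*Step 3: assertion (iii).* By (i) and (ii), $Y_i\cap Y_j$ has codimension at least 4 in $Y_i$ for $j\neq i$. So the spaces $T_xY_i$ are exactly the limits at $x$ of tangent spaces at points where $X$ is a $C^1$ submanifold. Hence $\widetilde X$ depends only on $X$. Over a small neighbourhood of $x$, it is the disjoint union of the $Y_i$. This proves (iii).

*Step 4: assertion (iv).* The $Y_i$ are smooth, by Lemma 4.2. For the ambient field $Q$, put
$$\nabla_\xi\zeta=\tfrac12\big([\xi,\zeta]+I[I\xi,\zeta]-J[\xi,J\zeta]+K[I\xi,J\zeta]\big).$$
In the integrable case, this is Soldatenkov's formula for the Obata connection [So]. The quaternion relations alone show that it is tensorial in $\xi$ and satisfies the Leibniz rule in $\zeta$. So it always defines a connection.

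If $\xi,\zeta$ are tangent to $Y_i$, then so is $\nabla_\xi\zeta$. Hence $Y_i=\exp_x(T_xY_i)$ near $x$. In the notation of Lemma 2.5, restrict $\exp_x$ to $W\oplus0$ and compose it with the projection to $W$. This is a local diffeomorphism taking each $T_xY_i$ to $Y_i$. It is real analytic if $I,J$ are. ∎

**Corollary 6.3:** Let $X$ be a reduced complex variety, with complex structure $I$. Suppose that its smooth part carries an almost complex structure $J$ anticommuting with $I$. Suppose also that, in local holomorphic embeddings of $X$, the tensor $J$ is the restriction of a matrix field with an Osgood modulus. Then every local irreducible component of $X$ is smooth, and $n:\widetilde X\to X$ is the normalization.

**Proof:** The $Y_i$ are $C^1$ submanifolds with complex tangent spaces, hence complex submanifolds. None is contained in another, so they are the local irreducible components. ∎

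**Remark 6.4:** By Remark 2.4 (b), Corollary 6.3 contains the desingularization theorems of [V1], [V2] and [V3]. The tensors $I,J,K$, and the metric if there is one, pull back under the immersion $n$. Integrability and the Kähler conditions extend to $\widetilde X$ from a dense open subset. Theorem 6.2 (iv) also shows that every almost hypercomplex variety with real analytic $I,J$ has locally homogeneous singularities, as a real analytic variety.

## 7. Necessity of the Osgood condition

Give $\mathbb C^2=\mathbb H$ its standard structure. Let $A:\mathbb C^2\times\mathbb C\to\operatorname{Hom}_{\mathbb R}(\mathbb C^2,\mathbb C)$ be of class $C^\mu$. The operators
$$(a,b)\longmapsto(La,\;A(x)La)\tag{7.1}$$
are of class $C^\mu$, and they act quaternionically on the graph of $A(x)$. Both examples below are images of the quadric cone $X_0=\{z_1z_2=v^2\}\subset\mathbb C^3$. We write $\zeta=z_1z_2$.

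**Theorem 7.1:** Let $\mu$ be a modulus which is not Osgood. There is a four-dimensional quaternionic cycle of class $C^\mu$ in $\mathbb R^6$ whose support is homeomorphic to the cone over $\mathbb RP^3$. Consequently, the conclusion of Theorem 6.2 holds for all quaternionic cycles of class $C^\mu$ if and only if $\mu$ is Osgood.

**Proof:** The function $\tau(s)=\int_0^sdt/\mu(t)$ is a concave homeomorphism of $[0,\infty)$. The map
$$(z,v)\mapsto(z,y),\qquad y=\tau^{-1}(|v|^2)\,v/|v|,$$
is a locally Lipschitz homeomorphism of $\mathbb C^3$. Let $T$ be the image of the integral cycle $[X_0]$, and let $X$ be its support.

Writing $y=se^{i\vartheta}$, we have $X=\{\zeta=\tau(s)e^{2i\vartheta}\}$. Outside the null set $y=0$, it is locally a graph over $\mathbb C^2$, oriented by the projection, with slope
$$dy=e^{i\vartheta}\Big(\mu(s)\operatorname{Re}(e^{-2i\vartheta}d\zeta)+\frac{is}{2\tau(s)}\operatorname{Im}(e^{-2i\vartheta}d\zeta)\Big).$$
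The right side, extended by zero at $y=0$, defines $A$ on all of $\mathbb C^3$.

We check that $A\in C^\mu$. Let $\nu(s)$ be either $\mu(s)$ or $s/\tau(s)$. Then $\nu\le\mu$, the function $\nu$ is non-decreasing, and $\nu(s)/s$ is non-increasing. In particular, $\nu$ is subadditive. For a smooth periodic function $\Psi$ and $0<s'\le s$, it follows that
$$|\nu(s)\Psi(\vartheta)-\nu(s')\Psi(\vartheta')|\le C\nu(s-s')+C\nu(s')\min\Big(1,\frac{|y-y'|}{s'}\Big)\le C\mu(|y-y'|).$$
So (7.1) makes $T$ a quaternionic cycle of class $C^\mu$.

Suppose that $X$ contains a four-dimensional submanifold $Y$ through $0$. In a small conical neighbourhood of $0$, the set $Y\setminus0$ is open and closed in the connected manifold $X\setminus0$. Hence $Y=X$ near $0$. This is impossible, because $H_2(X,X\setminus0;\mathbb Z)=H_1(\mathbb RP^3;\mathbb Z)\ne0$. ∎

**Proposition 7.2:** For odd $d\geq5$, the complex surface $X=\{y^2=(z_1z_2)^d\}$ satisfies the assumptions of Corollary 6.3, with the Osgood modulus replaced by $t^{1-2/d}$. The structure on its smooth part is flat hyperkähler, and its normalization is the singular cone $X_0$.

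**Proof:** The normalization $X_0\to X$ is given by $y=v^d$, and it is bijective. The smooth part $\{y\neq0\}$ is étale over $\mathbb C^2$, with slope $dy=\frac d2v^{d-2}d\zeta$. Hölder functions extend from subsets with the same exponent. By (7.1), it therefore suffices to show that $v^{d-2}$ is locally Hölder of exponent $1-2/d$ as a function of $(\zeta,y)=(v^2,v^d)$.

Let $v,v'$ be bounded. If $|v-v'|\le|v+v'|$, then $|v^j-v'^j|\le C|\zeta-\zeta'|$ for $j=d-2$ and $j=d$. Otherwise, apply this to $v$ and $-v'$. We get
$$|v^{d-2}-v'^{d-2}|\le2|v|^{d-2}+C|\zeta-\zeta'|,\qquad 2|v|^d\le|y-y'|+C|\zeta-\zeta'|.$$
These inequalities give the required estimate. ∎

**Remark 7.3:** The regularity of the branches in Theorem 6.2 is also optimal. By the construction (7.1), the graph of any $C^{1,\mu}$ map on $\mathbb H^k$ is a quaternionic cycle of class $C^\mu$. For currents, our proof uses positive integer multiplicities. We make no claim about real multiplicities, or about cycles in which both orientations occur.
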